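\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Hodge--Riemann properties of the second Chern form]{Hodge--Riemann properties of the second Chern form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pointwise Hodge--Riemann relations for a Hermitian holomorphic vector bundle which is both Nakano positive and dual Nakano positive. In every rank and dimension, we show that its second Chern form satisfies the hard Lefschetz theorem and the Hodge--Riemann relations in all bidegrees $(p,q)$ with $\min(p,q)\leq 1$, and that this range is optimal. This answers a question of Chen, and settles the Dinh--Nguy\^en problem for $2\times 2$ matrices satisfying both positivity conditions. Finally, we prove the relations in bidegree $(1,1)$ for arbitrary products of second Chern forms and K\"ahler forms, under a weaker hypothesis which is sharp.
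\end{abstract}
\maketitle

\section{\textbf{Introduction}}\label{sec:intro}

The hard Lefschetz theorem and the Hodge--Riemann relations remain true when a power of a K\"ahler form is replaced by a product of different K\"ahler forms. This was proven by Timorin \cite{Tim98} on a vector space and by Dinh and Nguy\^en \cite{DN06} on compact K\"ahler manifolds. In \cite{DN13}, Dinh and Nguy\^en introduced a pointwise condition on a closed $(k,k)$-form, membership in the Hodge--Riemann cone, which guarantees both theorems in cohomology. They asked whether the determinant of a Griffiths positive $k\times k$ matrix of $(1,1)$-forms on $\C^n$, that is, the top Chern form of a Griffiths positive bundle at a point, always lies in this cone. In bidegree $(1,1)$, the corresponding statement about cohomology classes holds for all Schur classes of ample bundles, by a theorem of Ross and Toma \cite{RT23}.

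The pointwise problem behaves differently. For $n\leq k+1$, it amounts to Griffiths' question on the positivity of the top Chern form. The answer to that is affirmative for $k=2$ \cite{Gri69}, for $k=3$ \cite{Wan26}, and under Nakano or dual Nakano positivity \cite{Fin22}, but negative in general \cite{Du26}. For $k\geq 2$ and $n\geq k+2$, Chen \cite{Che26} gave Nakano positive matrices for which hard Lefschetz fails in bidegree $(1,n-k-1)$, and he reports an independent counterexample of E.~Li to the original problem for $k=2$. Transposing gives dual Nakano positive counterexamples. On the other hand, the relations hold for $\min(p,q)\leq 1$ if all the entries of the matrix are diagonal in one coordinate system \cite{Che24,Che26}. Such matrices are both Nakano and dual Nakano positive, while Chen's counterexamples in bidegree $(1,n-k-1)$ are not. The following was left open in \cite{Che26}.\\

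\textbf{Question}: \emph{Let $M$ be a $2\times 2$ matrix of $(1,1)$-forms on $\C^4$ which is both Nakano positive and dual Nakano positive. Can multiplication by $\det M$ have a kernel on $(1,1)$-forms?}\\

We show (Theorem \ref{mainthm}) that it cannot. More generally, for a matrix of any size on any $\C^n$ satisfying both conditions, the second Chern form obeys the Hodge--Riemann relations whenever $\min(p,q)\leq 1$, also after multiplication by K\"ahler forms. A small modification of an example of Ross--Toma and Chen rules out every other bidegree. We then treat products of second Chern forms in bidegree $(1,1)$. Here a single matrix inequality is enough, and along the family of counterexamples in \cite{Che26} it holds exactly up to the parameter at which hard Lefschetz fails.

The positive result of \cite{Che26} is obtained by writing the determinant as a dually Lorentzian polynomial in K\"ahler forms and applying a theorem of Ross, S\"u\ss{} and Wannerer \cite{RSW} (see also Lu and Zheng \cite{LZ} for other bidegrees). This approach starts from a decomposition of $M$ as a sum of positive semi-definite matrices times semi-positive forms. Already for $2\times 2$ matrices on $\C^4$, the two Nakano conditions do not imply that such a decomposition exists \cite{Wor76,Hor97}. Instead, we embed the kernel of the Lefschetz map in the kernel of a $4\times 4$ matrix of operators on $(\C^n)^{\otimes 4}$, and control a Schur complement of this matrix by a sum-of-squares identity. The argument uses the fact that $c_2$ is a quadratic form of Lorentzian signature. We do not decide the corresponding question for $c_k$ with $k\geq 3$.

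\section{\textbf{Doubly positive matrices and the Hodge--Riemann property}}\label{sec:defs}

This section contains the definitions and the statement of the main theorem. Let $V^{p,q}$ be the space of constant $(p,q)$-forms on $\C^n$, and let $\vol=\prod_j i\,dz^j\wedge d\bar z^j$. To an $n\times n$ complex matrix $A$ we associate the form
$$\wh A=i\sum_{j,k}A_{jk}\,dz^j\wedge d\bar z^k.$$
A K\"ahler form is a form $\wh A$ with $A$ positive definite. Inner products are antilinear in the first variable.

Let $r\geq 2$. A Hermitian $r\times r$ matrix of $(1,1)$-forms is the same thing as a block matrix $M=(M_{ab})$ of operators on $U=\C^n$ with $M_{ab}^*=M_{ba}$. Its second Chern form is
$$c_2(M)=\sum_{a<b}\big(\wh M_{aa}\wedge\wh M_{bb}-\wh M_{ab}\wedge\wh M_{ba}\big).$$
For $r=2$, this is $\det M$. If $M$ is the matrix of $\frac{i}{2\pi}\Theta_h$ in an orthonormal frame of a Hermitian holomorphic bundle $(E,h)$, then $c_2(M)$ is the value of $c_2(E,h)$ at that point.

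\begin{defn*}[double positivity]
We call $M$ doubly positive if
$$\sum_{a,b}\langle \xi_a,M_{ab}\xi_b\rangle>0\quad\text{and}\quad\sum_{a,b}\langle \xi_a,M_{ba}\xi_b\rangle>0$$
for all $0\neq(\xi_a)\in U^r$. If the non-strict inequalities hold, we call $M$ doubly semi-positive.
\end{defn*}

These two inequalities are the Nakano and dual Nakano conditions. They define a convex cone, and are preserved by linear changes of coordinates and by restriction to subspaces of $\C^n$.

\begin{defn*}[Lefschetz and Hodge--Riemann forms]
Let $\Omega$ be a real $(k,k)$-form and $p+q=n-k$. We say that $\Omega$ is Lefschetz for $(p,q)$ if $\alpha\mapsto\alpha\wedge\Omega$ is an isomorphism $V^{p,q}\to V^{n-q,n-p}$. We say that it is Hodge--Riemann for $(p,q)$ if moreover, for every K\"ahler form $\omega$, the Hermitian form
$$\mathcal Q_\Omega(\alpha)=i^{p-q}(-1)^{(p+q)(p+q-1)/2}\,\frac{\alpha\wedge\bar\alpha\wedge\Omega}{\vol}$$
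is positive definite on the primitive space $\{\alpha\in V^{p,q}:\alpha\wedge\Omega\wedge\omega=0\}$.
\end{defn*}

The source and target of the Lefschetz map have the same dimension. Hence $\Omega$ is Lefschetz iff this map is injective, iff $\mathcal Q_\Omega$ is non-degenerate. By conjugation, both properties are symmetric in $p$ and $q$. Our results are collected in the following theorem.

\begin{thm}\label{mainthm}
Let $r\geq 2$.\\
(1) If $M$ is a doubly positive $r\times r$ matrix on $\C^n$ and $\omega_1,\dots,\omega_j$ are K\"ahler forms, $j\geq 0$, then $c_2(M)\wedge\omega_1\wedge\dots\wedge\omega_j$ is Hodge--Riemann for all $(p,q)$ with $p+q=n-2-j$ and $\min(p,q)\leq 1$.\\
(2) For all $p,q\geq 2$, there is a doubly positive $r\times r$ matrix $M$ on $\C^{p+q+2}$ such that $c_2(M)$ is not Lefschetz for $(p,q)$.\\
(3) If $M_1,\dots,M_m$ are doubly positive matrices on $\C^n$ of any sizes at least two, and $\omega_1,\dots,\omega_j$ are K\"ahler forms with $2m+j=n-2$, then $c_2(M_1)\wedge\dots\wedge c_2(M_m)\wedge\omega_1\wedge\dots\wedge\omega_j$ is Hodge--Riemann for $(1,1)$.
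\end{thm}

The question in the introduction is the case $r=2$, $n=4$, $j=0$ of part (1).

\begin{rem*}
The Hodge--Riemann cone of \cite{DN13} for $(p,q)$ consists of the forms which can be joined to $\omega^k$ by a path $\Omega_t$ such that $\Omega_t\wedge\omega^{2s}$ is Lefschetz for $(p-s,q-s)$ whenever $0\leq s\leq\min(p,q)$. Since the data in part (1) range over a convex set, the forms there also lie in this cone.
\end{rem*}

We use the following notation throughout. The bilinear form
$$[Z,Z']=\tr Z\,\tr Z'-\tr(ZZ')$$
has Lorentzian signature on Hermitian $r\times r$ matrices. Let $\sigma_0=I_r/\sqrt{r(r-1)}$, and let $\sigma_1,\dots,\sigma_N$, $N=r^2-1$, be an orthonormal basis of the trace-free Hermitian matrices. Then $[\sigma_\mu,\sigma_\nu]=\eta_\mu\delta_{\mu\nu}$, where $\eta_0=1$ and $\eta_\mu=-1$ for $\mu\geq 1$. We write $M=\sum_\mu\sigma_\mu\otimes P_\mu$ and call the Hermitian operators $P_\mu$ the components of $M$. In terms of these,
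\begin{equation}\label{c2lorentz}
2c_2(M)=\sum_{\mu=0}^N\eta_\mu\,\wh P_\mu\wedge\wh P_\mu .
\end{equation}
The operator $P_0$ is a positive multiple of $\sum_aM_{aa}$. So if $M$ is doubly positive, we can choose coordinates on $\C^n$ in which $P_0=\Id$.

\section{\textbf{The Hodge--Riemann relations for $\min(p,q)\leq 1$}}\label{sec:main}

Here we prove part (1) of Theorem \ref{mainthm}. We begin with two inequalities for a pair of doubly positive matrices acting on different tensor factors.

Let $M$ and $M'$ be $r\times r$ block matrices of operators on $U$ and $U'$, with components $P_\mu$ and $Q_\mu$. We regard these as operators on $K=U\otimes U'\otimes K_0$, where $K_0$ is any finite-dimensional Hilbert space. Thus each $P_\mu$ commutes with each $Q_\nu$, although the $P_\mu$ need not commute among themselves. For $x=(x_0,\dots,x_N)\in K^{N+1}$, put
$$b=\sum_\mu\eta_\mu P_\mu Q_\mu,\qquad P\cdot x=\sum_\mu\eta_\mu P_\mu x_\mu,\qquad Q\cdot x=\sum_\mu\eta_\mu Q_\mu x_\mu,$$
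and define the Hermitian form
\begin{equation}\label{defT}
T(x)=2\Rea\langle P\cdot x,Q\cdot x\rangle-\sum_\mu\eta_\mu\langle x_\mu,b\,x_\mu\rangle .
\end{equation}
Its matrix is
\begin{equation}\label{Tmatrix}
T_{\mu\nu}=\eta_\mu\eta_\nu(P_\mu Q_\nu+P_\nu Q_\mu)-\eta_\mu\delta_{\mu\nu}\,b .
\end{equation}

\begin{lem}\label{lem:T}
If $M$ and $M'$ are doubly positive, then $b$ and $T$ are positive definite.
\end{lem}

\begin{proof}
First take $U=U'=K_0=\C$, $M=uu^*$ and $M'=vv^*$ with $u,v\in\C^r$. Identify $x$ with the complex matrix $\sum_\mu x_\mu\sigma_\mu$, and put $y=(\tr x)I_r-x$. Then
\begin{gather}
b=|u\wedge v|^2,\label{bsos}\\
T(x)=2\Rea\big(u^*yu\ \overline{v^*yv}\big)+|u\wedge v|^2\big(\tr(x^*x)-|\tr x|^2\big).\nonumber
\end{gather}
Let $e_1,\dots,e_r$ be the standard basis of $\C^r$, and let
$$S(x)=\sum_{a=1}^r|u\wedge v\wedge xe_a|^2+\big|(\tr x)\,u\wedge v-xu\wedge v-u\wedge xv\big|^2 .$$
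We claim that
\begin{equation}\label{Tsos}
T(x)=|u^*yv|^2+|v^*yu|^2+\tfrac12S(x)+\tfrac12S(x^*).
\end{equation}
Let $Y$ be the $2\times 2$ matrix $(u\ v)^*y\,(u\ v)$. Then
$$2\Rea\big(u^*yu\ \overline{v^*yv}\big)-|u^*yv|^2-|v^*yu|^2=\det(Y+Y^*)-\det Y-\det Y^* .$$
Hence the difference of the two sides of \eqref{Tsos} is multiplied by $|\det g|^2$ when $(u\ v)$ is replaced by $(u\ v)g$, for any $2\times 2$ matrix $g$. The difference is also invariant under the simultaneous action of $U(r)$ on $u,v,x$. So it suffices to take $u=e_1$ and $v=e_2$. With $\tau=\sum_{a\geq 3}x_{aa}$, we then have $y_{11}=x_{22}+\tau$ and $y_{22}=x_{11}+\tau$, and therefore
\begin{align*}
T(x)&=|\tau|^2+\tr(x^*x)-|x_{11}|^2-|x_{22}|^2,\\
S(x)&=|\tau|^2+\sum_{a,c\geq 3}|x_{ac}|^2+2\sum_{a\geq 3}\big(|x_{a1}|^2+|x_{a2}|^2\big).
\end{align*}
Since $y_{12}=-x_{12}$ and $y_{21}=-x_{21}$, this proves \eqref{Tsos}.

We now pass to operators. After conjugating the expressions which are squared in $S(x^*)$, each square on the right-hand side of \eqref{Tsos} has the shape
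$$\Big|\sum_{a,c,\mu}\lambda_{ac\mu}\,\tilde u_a\tilde v_c\,x_\mu\Big|^2,$$
where the $\lambda_{ac\mu}$ are constants, $\tilde u$ is $u$ or $\bar u$, and $\tilde v$ is $v$ or $\bar v$. It can be rewritten as
\begin{equation}\label{onesquare}
\sum_{a,a',c,c'}\big\langle\xi_{ac},\widetilde M_{aa'}\widetilde M'_{cc'}\,\xi_{a'c'}\big\rangle,\qquad \xi_{ac}=\sum_\mu\lambda_{ac\mu}x_\mu,
\end{equation}
where $\widetilde M$ is the block matrix $(M_{aa'})$ or $(M_{a'a})$, and likewise for $\widetilde M'$. Both \eqref{defT} and \eqref{onesquare} are linear combinations, with universal coefficients, of the quantities $\langle x_\mu,M_{aa'}M'_{cc'}x_\nu\rangle$. In the scalar case these are the linearly independent monomials $\bar x_\mu u_a\bar u_{a'}v_c\bar v_{c'}x_\nu$. Thus \eqref{Tsos} is an identity between the coefficients, and $T(x)$ is a sum of terms \eqref{onesquare} for arbitrary $M$ and $M'$.

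If $M$ and $M'$ are doubly semi-positive, each such term is non-negative, because a tensor product of positive semi-definite matrices is positive semi-definite. So $T\geq 0$, and the same reasoning applied to \eqref{bsos} gives $b\geq 0$. Finally, if $M$ and $M'$ are doubly positive, they remain so after subtracting $\varepsilon\sigma_0\otimes\Id$ for small $\varepsilon>0$. Now $b$ and $T$ are bilinear in $(M,M')$, and for the pair $(\sigma_0\otimes\Id,\sigma_0\otimes\Id)$ they equal $\Id$ and $\sum_\mu|x_\mu|^2$. Hence $b\geq\varepsilon^2\Id$ and $T(x)\geq\varepsilon^2\sum_\mu|x_\mu|^2$.
\end{proof}

Lemma \ref{lem:T} bounds the indefinite expression $\sum_\mu\eta_\mu\langle x_\mu,bx_\mu\rangle$ from above. For $x$ of a special form, it also yields a bound from below.

\begin{lem}\label{lem:reverse}
Let $M$ and $M'$ be doubly positive with $P_0=Q_0=\Id$. Suppose that $\phi,\phi'\in K$ and $x\in K^{N+1}$ satisfy
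\begin{equation}\label{xeq}
b\,x_\mu=Q_\mu\phi+P_\mu\phi'\qquad(0\leq\mu\leq N).
\end{equation}
Then $\sum_\mu\eta_\mu\langle x_\mu,b\,x_\mu\rangle\geq 2\Rea\langle\phi,\phi'\rangle$.
\end{lem}

\begin{proof}
Denote the left-hand side of the inequality by $\Delta$. By \eqref{xeq}, we have $\Delta=\Rea\langle Q\cdot x,\phi\rangle+\Rea\langle P\cdot x,\phi'\rangle$. So the vectors $\rho=\phi-P\cdot x$ and $\rho'=\phi'-Q\cdot x$ satisfy
\begin{equation}\label{rhoeq}
2\Rea\langle\rho,\rho'\rangle=2\Rea\langle\phi,\phi'\rangle-\Delta+T(x).
\end{equation}
Let $z=\sum_\nu T_{0\nu}x_\nu$. By \eqref{Tmatrix} and the case $\mu=0$ of \eqref{xeq},
$$z=P\cdot x+Q\cdot x-b\,x_0=-(\rho+\rho').$$
Put $w=(z,0,\dots,0)$. As $T_{00}=2\Id-b\leq 2\Id$, Lemma \ref{lem:T} gives
$$0\leq T\big(x-\tfrac12w\big)=T(x)-|z|^2+\tfrac14\langle z,T_{00}z\rangle\leq T(x)-\tfrac12|z|^2 .$$
Thus $T(x)\geq\frac12|\rho+\rho'|^2\geq 2\Rea\langle\rho,\rho'\rangle$, and the lemma follows from \eqref{rhoeq}.
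\end{proof}

Now fix a doubly positive $M$ on $U=\C^n$ with $P_0=\Id$. Let $P^{(s)}_\mu$ denote $P_\mu$ acting on the $s$-th factor of $U^{\otimes 4}$, and for $s\neq t$ let
$$b_{st}=b_{ts}=\sum_\mu\eta_\mu P^{(s)}_\mu P^{(t)}_\mu .$$
These operators are positive definite by Lemma \ref{lem:T}.

\begin{prop}\label{prop:H}
The operator
$$\mathcal H=\begin{pmatrix}
0&b_{34}&b_{24}&b_{23}\\
b_{34}&0&b_{14}&b_{13}\\
b_{24}&b_{14}&0&b_{12}\\
b_{23}&b_{13}&b_{12}&0
\end{pmatrix}$$
on $(U^{\otimes 4})^4$ is injective.
\end{prop}

\begin{proof}
Suppose that $\mathcal H\psi=0$ with $\psi=(\psi_1,\dots,\psi_4)$. Pair the $s$-th row with $\psi_s$, add the first two equations, and subtract the last two. The real part of the result is
\begin{equation}\label{balance}
\Rea\langle\psi_1,b_{34}\psi_2\rangle=\Rea\langle\psi_3,b_{12}\psi_4\rangle .
\end{equation}
Define
$$x_\mu=b_{34}^{-1}\big(P^{(4)}_\mu\psi_3+P^{(3)}_\mu\psi_4\big),\qquad \Delta=\sum_\mu\eta_\mu\langle x_\mu,b_{12}b_{34}\,x_\mu\rangle .$$
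Operators on the first two factors commute with operators on the last two. Hence the first two rows of $\mathcal H\psi=0$ say that
\begin{equation}\label{psi12}
\psi_2=-P^{(2)}\cdot x,\qquad\psi_1=-P^{(1)}\cdot x .
\end{equation}
Apply Lemma \ref{lem:reverse} to the third and fourth factors, with $\phi=b_{12}^{1/2}\psi_3$, $\phi'=b_{12}^{1/2}\psi_4$, and $b_{12}^{1/2}x$ in place of $x$. This gives
\begin{equation}\label{lower}
\Delta\geq 2\Rea\langle\psi_3,b_{12}\psi_4\rangle .
\end{equation}
Next, let $T$ be the form \eqref{defT} for the first and second factors. By \eqref{psi12}, \eqref{balance} and \eqref{lower},
$$T\big(b_{34}^{1/2}x\big)=2\Rea\langle\psi_1,b_{34}\psi_2\rangle-\Delta\leq 0 .$$
So $x=0$ by Lemma \ref{lem:T}, and $\psi_1=\psi_2=0$ by \eqref{psi12}. The last two rows now read $b_{12}\psi_4=b_{12}\psi_3=0$, and hence $\psi=0$.
\end{proof}

We next relate $\mathcal H$ to the Lefschetz map. A form of bidegree $(1,n-3)$ can be viewed as a tensor with four indices, whatever the value of $n$.

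\begin{prop}\label{prop:HL}
If $M$ is doubly positive and $n\geq 3$, then $c_2(M)$ is Lefschetz for $(1,n-3)$.
\end{prop}

\begin{proof}
We may assume that $P_0=\Id$. Let $e_1,\dots,e_n$ be the standard basis of $U$, and let $\iota_k$ be contraction with the $k$-th dual basis vector. Identify $V^{a,n-c}$ with $\Lambda^aU\otimes\Lambda^cU$ by
$$dz^J\wedge d\bar z^{k_1}\wedge\dots\wedge d\bar z^{k_{n-c}}\longmapsto e_J\otimes\iota_{k_1}\cdots\iota_{k_{n-c}}(e_1\wedge\dots\wedge e_n).$$
Multiplication by $\wh A$ then becomes $(-1)^ai\sum_{j,k}A_{jk}(e_j\wedge\,\cdot\,)\otimes\iota_k$. Regard $\Lambda^aU\otimes\Lambda^cU$ as the space of tensors in $U^{\otimes(a+c)}$ which are skew in the first $a$ and in the last $c$ factors. Up to a non-zero constant depending only on $a$ and $c$, the above operator is $\Alt_{a+1}\circ A^{(a+1)}$, where $\Alt_{a+1}$ is skew-symmetrisation in the first $a+1$ factors.

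Let $\alpha\in V^{1,n-3}=U\otimes\Lambda^3U$ satisfy $\alpha\wedge c_2(M)=0$. By \eqref{c2lorentz},
$$0=\sum_\mu\eta_\mu\Alt_3P_\mu^{(3)}\Alt_2P^{(2)}_\mu\alpha=\Alt_3(b_{23}\alpha).$$
The group $S_4$ acts on $U^{\otimes 4}$ by permuting the factors, and $\pi b_{st}\pi^{-1}=b_{\pi(s)\pi(t)}$. Put $\psi_s=\sgn(\pi)\,\pi\alpha$, where $\pi$ is any permutation with $\pi(1)=s$. This is independent of the choice of $\pi$ because $\alpha$ is skew in the last three factors. It follows that $\pi\psi_s=\sgn(\pi)\psi_{\pi(s)}$ for all $\pi\in S_4$. Since $b_{23}\alpha$ is skew in the second and third factors,
$$0=3\Alt_3(b_{23}\alpha)=\big(1-(1\,2)-(1\,3)\big)b_{23}\alpha=b_{23}\psi_1+b_{13}\psi_2+b_{12}\psi_3 .$$
This is the last row of the equation $\mathcal H\psi=0$, and applying permutations to it gives the other three rows. By Proposition \ref{prop:H}, $\alpha=\psi_1=0$.
\end{proof}

The bidegrees $(p,0)$ need only the positivity of $b$. Positivity of this kind is known for all Schur forms \cite{Fin22}; we include the short argument in our case.

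\begin{lem}\label{lem:pure}
Part (1) of Theorem \ref{mainthm} holds when $\min(p,q)=0$.
\end{lem}

\begin{proof}
Call a $(k,k)$-form positive if it is a sum of forms $i^{k^2}\xi\wedge\bar\xi$ with $\xi\in V^{k,0}$. Products of positive forms are positive. If $b=\sum_\mu\eta_\mu P_\mu\otimes P_\mu$, then \eqref{c2lorentz} reads
$$2c_2(M)=\sum b_{(k,l),(k',l')}\,dz^k\wedge dz^l\wedge d\bar z^{k'}\wedge d\bar z^{l'} .$$
Let $\omega_0=\wh{\Id}$. Since $b$ is positive definite, $c_2(M)-\varepsilon\omega_0^2$ is positive for small $\varepsilon>0$, and so is each $\omega_l-\varepsilon\omega_0$. Hence $\Omega=c_2(M)\wedge\omega_1\wedge\dots\wedge\omega_j$ is the sum of $\varepsilon^{j+1}\omega_0^{j+2}$ and a positive form. Therefore $\mathcal Q_\Omega$ is positive definite on all of $V^{n-2-j,0}$.
\end{proof}

It remains to determine the signature and to add the K\"ahler factors. For this we follow Timorin's inductive scheme \cite{Tim98}.

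\begin{proof}[Proof of Theorem \ref{mainthm}(1)]
By Lemma \ref{lem:pure}, we may assume that $p=1$ and $q\geq 1$. Let $\Omega=c_2(M)\wedge\omega_1\wedge\dots\wedge\omega_j$. We use induction on $j$, for all $n$ at once.

We first show that $\Omega$ is Lefschetz for $(1,q)$. For $j=0$, this is Proposition \ref{prop:HL}. For $j\geq 1$, write $\Omega=\Omega'\wedge\omega_j$, choose coordinates in which $\omega_j=\wh{\Id}$, and let $H_k=\{z^k=0\}$. Suppose that $\alpha\in V^{1,q}$ and $\alpha\wedge\Omega=0$. Then $\alpha|_{H_k}$ is primitive for $\Omega'|_{H_k}$ and $\omega_j|_{H_k}$, and
$$0=\mathcal Q_\Omega(\alpha)=\sum_{k=1}^n\mathcal Q_{\Omega'|_{H_k}}(\alpha|_{H_k}).$$
By the inductive hypothesis, $\alpha|_{H_k}=0$ for every $k$. Each monomial of $\alpha$ involves at most $1+q<n$ of the coordinates, so $\alpha=0$.

Now let $\omega$ be a K\"ahler form, and let $\mathcal P\subset V^{1,q}$ be the primitive space. By Lemma \ref{lem:pure}, $\Omega\wedge\omega^2$ is Lefschetz for $(0,q-1)$. Hence
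$$V^{1,q}=\mathcal P\oplus\big(\omega\wedge V^{0,q-1}\big),$$
and this decomposition is $\mathcal Q_\Omega$-orthogonal. So $\mathcal Q_\Omega$ is non-degenerate on $\mathcal P$, and $\mathcal P$ has constant dimension and varies continuously with $(M,\omega_1,\dots,\omega_j,\omega)$. These data range over a convex set, so the signature of $\mathcal Q_\Omega$ on $\mathcal P$ does not depend on them. For $M=\sigma_0\otimes\Id$ and $\omega_1=\dots=\omega_j=\omega=\wh{\Id}$, we have $\Omega=\frac12\omega^{j+2}$, and $\mathcal Q_\Omega$ is positive definite on $\mathcal P$ by the classical Hodge--Riemann relations.
\end{proof}

\section{\textbf{Counterexamples in the remaining bidegrees}}\label{sec:counter}

We now prove part (2) of Theorem \ref{mainthm}. The degenerate form on $\C^6$ used below is due to Ross and Toma \cite{RT23}, and its realisation as a $2\times 2$ determinant is due to Chen \cite{Che26}. We only adapt their example to every rank and bidegree.

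\begin{eg}\label{eg:22}
On $\C^6$, let $W_l=i\,dz^{2l-1}\wedge d\bar z^{2l-1}+i\,dz^{2l}\wedge d\bar z^{2l}$ for $l=1,2,3$, and put
$$\Sigma=\sum_lW_l^2,\qquad\Pi=\sum_{k<l}W_k\wedge W_l .$$
Since $W_l^3=0$, we have $\Pi^2=\frac12\Sigma^2+2\,\Sigma\wedge\Pi$. So for any real number $\lambda$,
\begin{equation}\label{kernel22}
(\Sigma+2\lambda\Pi)\wedge(\Pi-\lambda\Sigma)=(1+4\lambda-2\lambda^2)\,\Sigma\wedge\Pi .
\end{equation}
The right-hand side vanishes at $\lambda_*=1+\sqrt6/2$. For $0\leq t<1$ and $\varepsilon>0$, consider the matrix of forms $M=\sum_lB_lW_l$, where
$$B_l=\left(I_2+\sqrt t\begin{pmatrix}\cos\theta_l&\sin\theta_l\\ \sin\theta_l&-\cos\theta_l\end{pmatrix}\right)\oplus\varepsilon I_{r-2},\qquad\theta_l=\frac{2\pi l}{3}.$$
The $B_l$ are real and positive definite, so $M$ is doubly positive. Put $\kappa=2(r-2)\varepsilon+\binom{r-2}{2}\varepsilon^2$. Then
$$c_2(M)=\tfrac12\sum_{k,l}[B_k,B_l]\,W_k\wedge W_l=(1-t+\kappa)\,\Sigma+(2+t+2\kappa)\,\Pi .$$
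This is a positive multiple of $\Sigma+2\lambda\Pi$, with $\lambda=\frac{2+t+2\kappa}{2(1-t+\kappa)}$. Choose $\varepsilon$ so that $\kappa<1$. Then $\lambda=1$ at $t=0$, while $\lambda>5/2$ for $t$ close to $1$. Hence $\lambda=\lambda_*$ for some $t\in(0,1)$. For this $t$, Equation \eqref{kernel22} shows that $c_2(M)$ annihilates the non-zero $(2,2)$-form $\alpha=\Pi-\lambda_*\Sigma$.
\end{eg}

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
Let $n=p+q+2$, and take $M$ and $\alpha$ from Example \ref{eg:22}. As in \cite{Che26}, extend $M$ to the doubly positive matrix $M'=M+I_r\sum_{k>6}i\,dz^k\wedge d\bar z^k$ on $\C^n$. Every term of $c_2(M')-c_2(M)$ contains a factor $dz^k\wedge d\bar z^k$ with $k>6$. So $c_2(M')$ annihilates the non-zero $(p,q)$-form
\[\alpha\wedge dz^7\wedge\dots\wedge dz^{p+4}\wedge d\bar z^{p+5}\wedge\dots\wedge d\bar z^n .\qedhere\]
\end{proof}

\section{\textbf{Products of second Chern forms}}\label{sec:products}

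In this last section, we restrict to bidegree $(1,1)$ and prove part (3) of Theorem \ref{mainthm}. In this bidegree, only one consequence of double positivity is needed.

\begin{defn*}[admissible forms]
A $(2,2)$-form is admissible if it can be written as $\wh C\wedge\wh D-\sum_l\wh A_l\wedge\wh A_l$, where $C,D$ and the finitely many $A_l$ are Hermitian matrices with
\begin{equation}\label{admissible}
C>0,\qquad D>\sum_lA_lC^{-1}A_l .
\end{equation}
\end{defn*}

By taking a Schur complement, we see that \eqref{admissible} holds iff $C>0$ and the form
\begin{equation}\label{arrow}
\langle x_0,Dx_0\rangle-2\Rea\sum_l\langle A_lx_l,x_0\rangle+\sum_l\langle x_l,Cx_l\rangle
\end{equation}
is positive definite. In particular, \eqref{admissible} is preserved by restriction to subspaces. If $M$ is doubly positive, apply Lemma \ref{lem:T} with $U'=K_0=\C$ and $M'=\sigma_0$. The form $T$ is then \eqref{arrow} with $C=D=P_0$ and $A_l=P_l$, so $c_2(M)$ is admissible by \eqref{c2lorentz}. Hence part (3) is a special case of the following result.

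\begin{thm}\label{thm:products}
Any $(n-2,n-2)$-form on $\C^n$ which is a product of admissible forms and K\"ahler forms is Hodge--Riemann for $(1,1)$.
\end{thm}

The rest of the section is devoted to this theorem and its sharpness. Let $\mathcal T$ be the set of complex $n\times n$ matrices $Y$ with $Y+Y^*>0$, and let $\partial_A$ denote differentiation in the direction of a matrix $A$. We use the following lemma of Lieb and Sokal \cite[Proposition 2.2]{LS81}: if two polynomials $h$ and $F$ on $\C^n$ have no zeros in $\{w:\Rea w_k>0\text{ for all }k\}$, then $h(\partial/\partial w)F$ either has no zeros there or vanishes identically.

\begin{lem}\label{lem:stable}
Let $G$ be a homogeneous polynomial of degree $d\geq 1$ on $n\times n$ matrices, with no zeros in $\mathcal T$.\\
(a) If $C>0$, then $f=\partial_CG$ satisfies $\Rea(f/G)>0$ on $\mathcal T$.\\
(b) If $d\geq 2$ and \eqref{admissible} holds, then $g=(\partial_C\partial_D-\sum_l\partial_{A_l}^2)G$ satisfies $\Rea(g/f)>0$ on $\mathcal T$.
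\end{lem}

\begin{proof}
Fix $Y\in\mathcal T$. The polynomial $t\mapsto G(Y+tC)$ has degree $d$, and its roots $t_k$ have negative real part. Since $f(Y)/G(Y)=-\sum_k1/t_k$, this proves (a).

For (b), put $E=D-\sum_lA_lC^{-1}A_l>0$. Then
$$g=\partial_Ef+\sum_lg_l,\qquad g_l=\big(\partial_C\partial_{A_lC^{-1}A_l}-\partial_{A_l}^2\big)G .$$
By (a), $f$ has no zeros in $\mathcal T$ and $\Rea(\partial_Ef/f)>0$ there. So it is enough to show that $\Rea(g_l/f)\geq 0$ for each $l$ separately. Diagonalising $C^{-1/2}A_lC^{-1/2}$, we find matrices $R_1,\dots,R_n\geq 0$ and real numbers $a_k$ with
$$C=\sum_kR_k,\qquad A_l=\sum_ka_kR_k,\qquad A_lC^{-1}A_l=\sum_ka_k^2R_k .$$
Let $\Rea\zeta>0$, and choose $\varepsilon>0$ such that $Y_0=Y-\varepsilon C\in\mathcal T$. Define
$$h(w)=\det\begin{pmatrix}\sum_kw_k&\sum_ka_kw_k\\ \sum_ka_kw_k&\zeta+\sum_ka_k^2w_k\end{pmatrix},\qquad F(w)=G\Big(Y_0+\sum_kw_kR_k\Big).$$
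If all $\Rea w_k>0$, the $2\times 2$ matrix here has positive definite Hermitian part, so neither $h$ nor $F$ vanishes. Moreover,
$$h(\partial/\partial w)F=(g_l+\zeta f)\Big(Y_0+\sum_kw_kR_k\Big).$$
This is not identically zero, because along $w=(t,\dots,t)$ its leading term is $\zeta f(C)t^{d-1}$. By the Lieb--Sokal lemma, it does not vanish at $w=(\varepsilon,\dots,\varepsilon)$. Thus $g_l(Y)+\zeta f(Y)\neq 0$ whenever $\Rea\zeta>0$, which means that $\Rea(g_l(Y)/f(Y))\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
For a $(k,k)$-form $\Psi$ which is a product of admissible and K\"ahler forms, let
$$G_\Psi(Y)=\frac{\wh Y^{\,n-k}\wedge\Psi}{(n-k)!\,\vol}.$$
This polynomial is obtained from $\det Y$ by applying the operators in Lemma \ref{lem:stable}, one for each factor of $\Psi$. Hence it has no zeros in $\mathcal T$, and it is positive on positive definite matrices. For a quadratic polynomial $G$, we write $G(\cdot,\cdot)$ for its polarisation.

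Let $\Omega$ be as in the theorem. We have to show that the quadratic form $G_\Omega$ on Hermitian matrices has signature $(1,n^2-1)$. If $B$ is Hermitian and $G_\Omega(B,\Id)=0$, then $G_\Omega(\Id+isB)=G_\Omega(\Id)-s^2G_\Omega(B)$ is non-zero for all real $s$, so $G_\Omega(B)\leq 0$. Equivalently, for all Hermitian $B$,
\begin{equation}\label{AF}
G_\Omega(B)\,G_\Omega(\Id)\leq G_\Omega(B,\Id)^2 .
\end{equation}
It remains to prove that $G_\Omega$ is non-degenerate. We use induction on the number of admissible factors, for all $n$ at once. When there are none, the statement is that a product of $n-2$ K\"ahler forms is Hodge--Riemann for $(1,1)$, which is Alexandrov's theorem on mixed discriminants (see \cite{Tim98}). Otherwise, $n\geq 4$ and we can write
$$\Omega=\Big(\wh C\wedge\wh D-\sum_l\wh A_l\wedge\wh A_l\Big)\wedge\Omega' .$$

Suppose that $B$ is Hermitian and $\wh B\wedge\Omega=0$. For any Hermitian $R$, condition \eqref{admissible} persists when $D$ is replaced by $D+tR$ with $|t|$ small. For the resulting form, the right-hand side of \eqref{AF} is $O(t^2)$. The left-hand side is $t\,G_{\wh C\wedge\wh R\wedge\Omega'}(B)\,G_\Omega(\Id)+O(t^2)$, where $G_{\wh C\wedge\wh R\wedge\Omega'}$ is defined by the same formula as before. Since $t$ can have either sign and $R$ is arbitrary, we get
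\begin{equation}\label{null}
\wh B^2\wedge\wh C\wedge\Omega'=0 .
\end{equation}

Now restrict all the forms to a hyperplane $H$, keeping the same notation. On $H$, the polynomial $f=G_{\wh C\wedge\Omega'}$ is quadratic, and it is non-degenerate with one positive eigenvalue by the inductive hypothesis. The polynomial $g=G_\Omega$ is linear. We have $g(B)=0$, and $f(B)=0$ by \eqref{null}.

Suppose that $B\neq 0$ on $H$. Then $f(B,\Id)\neq 0$ by the signature of $f$, and after changing the sign of $B$ we may assume that $f(B,\Id)>0$. Replacing $D$ by $D-\varepsilon\Id$, with $\varepsilon>0$ small, preserves \eqref{admissible} and replaces $g$ by $g_\varepsilon=g-\varepsilon\,\partial_{\Id}f$. Then $g_\varepsilon(B)<0<g_\varepsilon(\Id)$, so there is a $t>0$ such that $B'=B+t\,\Id$ satisfies $g_\varepsilon(B')=0$. Also, $f(B')=2tf(B,\Id)+t^2f(\Id)>0$. Hence, for large real $s$,
$$\Rea\frac{f(\Id+isB')}{g_\varepsilon(\Id+isB')}=\frac{f(\Id)-s^2f(B')}{g_\varepsilon(\Id)}<0 .$$
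This contradicts Lemma \ref{lem:stable}(b), applied on $H$ to the cubic $G_{\Omega'}$. So $\wh B$ vanishes on every hyperplane, and $B=0$.
\end{proof}

The strict inequality in \eqref{admissible} cannot be relaxed even to a non-strict one, as the counterexample in \cite{Che26} shows.

\begin{eg}
On $\C^4$, let $E_{jk}=i\,dz^j\wedge d\bar z^k$. For $t\geq 0$, consider Chen's Nakano positive matrices
$$M_t=\wh{\Id}\cdot I_2+t\begin{pmatrix}E_{11}+E_{33}&E_{12}+E_{34}\\E_{21}+E_{43}&E_{22}+E_{44}\end{pmatrix}.$$
Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. Then $\det M_t=\wh C\wedge\wh D-\sum_{l=1}^3\wh A_l\wedge\wh A_l$ with $C=D=(1+\frac t2)\Id$ and $A_l=\frac t2(\tau_l\oplus\tau_l)$. Condition \eqref{admissible} reads $\frac34t^2<(1+\frac t2)^2$, that is, $t<1+\sqrt3$. By Theorem \ref{thm:products}, $\det M_t$ is Hodge--Riemann for $(1,1)$ throughout this range. At $t=1+\sqrt3$, it annihilates $E_{13}-E_{31}+E_{24}-E_{42}$, by \cite[Section 3]{Che26}.
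\end{eg}

\end{document}
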